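\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{breaklinks, colorlinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main1}}
\newtheorem*{thmB}{Theorem \ref{main2}}
\newtheorem*{thmC}{Theorem \ref{main3}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm{b}}}
\def\Dm{\mathbf{D}^{-}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\cC{\mathcal{C}}
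\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\P{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\wt}{\widetilde}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\sEnd}{\mathscr{E}\kern -1pt nd}
\newcommand{\sHom}{\mathscr{H}\kern -2pt om}

\title[Residual categories via the projective line]{Residual categories of quadric surface bundles via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xie identified the residual category of a flat quadric surface bundle with a (twisted) derived category in two situations. In Case 1 there is a smooth section. In Case 2 a smooth fourfold is fibered over a smooth surface. We give short, self-contained proofs of both results. Case 1, together with its Fourier--Mukai kernels, comes from the cohomology of one two-term complex on $\P^1$. Case 2 follows from Case 1 by extending an Azumaya algebra across finitely many curves.
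\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A flat quadric surface bundle $p\colon \Q\to S$ comes with a semiorthogonal decomposition
\begin{equation}\label{sod}
    \D(\Q)=\langle \A_{\Q},\ p^*\D(S)\otimes\O_{\Q/S}(1),\ p^*\D(S)\otimes\O_{\Q/S}(2)\rangle .
\end{equation}
Its first component is the \emph{residual category}. One would like to realize $\A_{\Q}$ as the derived category of a scheme, possibly twisted by an Azumaya algebra. Xie \cite[Theorems 4.2, 4.4, 5.10]{xie} did this in two cases that allow fibers of corank $2$. The purpose of this paper is to give a simpler proof of her three theorems.

Let $S$ be an integral noetherian scheme over a field $\kk$ of characteristic not $2$. Write $S_c\subset S$ for the locus over which the corank is at least $c$. Case 1 is the case where $S_2\neq S$ and $p$ has a section contained in its smooth locus, called a \emph{smooth section}.

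\begin{thmA}
In Case 1, $\A_{\Q}$ is equivalent to $\D(\bar{\Q})$, where $\bar{\Q}$ is the hyperbolic reduction of $\Q$ along the section.
\end{thmA}

The scheme $\bar{\Q}$ is also the scheme $Z$ of lines in the fibers of $p$ that meet the section. Let $\R_Z$ be the tautological rank $2$ bundle on it.

\begin{thmB}
In Case 1, for every $n\in\ZZ$, the Fourier--Mukai functor $\D(Z)\to\D(\Q)$ whose kernel is the spinor sheaf $\cS_n^{\R_Z}$ is an equivalence onto $\A_{\Q}$.
\end{thmB}

Case 2 is the case where $\kk$ is algebraically closed, $S$ is a smooth surface and $\Q$ is smooth. The additional hypothesis of characteristic $0$ made in \cite{xie} will not be needed.

\begin{thmC}
In Case 2, let $S^+$ be the minimal resolution of the discriminant double cover $\wt{S}\to S$, which is branched along $S_1$. There is an Azumaya algebra $\A^+$ on $S^+$ with $\A_{\Q}\cong\D(S^+,\A^+)$. Its Brauer class vanishes exactly when $p$ has a rational section.
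\end{thmC}

Kuznetsov \cite{kuzqfib} showed that $\A_{\Q}\cong\D(S,\B_0)$, where $\B_0$ is the even Clifford algebra; see also \cite{abb}. When $S_2=\emptyset$, the algebra $\B_0$ is Azumaya over $\wt{S}$, and this already gives a twisted derived category. The difficulty lies over $S_2$, where $\B_0$ is not Azumaya over its center.

There are two earlier routes past this difficulty. In \cite{xie}, Case 1 is proved once with a blow-up formula and mutations, and again, with kernels, through a study of Clifford ideals and of non-flat binary forms. Case 2 is handled separately, following \cite{kuzline}: the Hilbert scheme of lines is resolved, a divisor is contracted using the basepoint-free theorem, and a vector bundle is modified along that divisor. More recently, Cheng and Olander \cite{co} developed moduli stacks of spinor sheaves and a descent theory for Fourier--Mukai functors on gerbes. Their theorem is much more general than those above. It covers all even relative dimensions and characteristic $2$, and we do not reprove it.

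Our argument for Case 1 runs as follows. Locally on $S$, the scheme $Z$ is a divisor in $\P^1_S$. It carries a $\B_0$-module $\cV$ whose underlying bundle is $\O\oplus\O(1)$, and there is a resolution
\[
    0\to\cP_0\otimes\O_{\P^1}(-1)\to\cP_1\otimes\O_{\P^1}\to\cV\to0,
    \qquad \cP_0\oplus\cP_1\cong\B_0 .
\]
Taking cohomology shows that $\End(\cV)$ is free of rank one as a left $\B_0$-module. This alone forces the algebra map $\B_0\to\End(\cV)$ to be an isomorphism, so we never have to compute that map. Since $\O$ and $\O(1)$ generate on $\P^1$, we get $\D(Z)\cong\D(S,\B_0)$.

In Case 2 the set $S_2$ is finite. Each of its points has an \'etale neighborhood with a smooth section, and over this neighborhood $Z$ is $S^+$. We define $\A^+$ to be $\sEnd(\cV)$ over these neighborhoods and $\B_0$ away from $S_2$. Distinct neighborhoods overlap only away from $S_2$, so the descent datum is automatic. The equivalence can then be checked locally, where it is Case 1.

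Several of the ideas have earlier sources. The plan of proving $\B_0\cong\End(\cV)$ and then tilting is that of Xie's second proof \cite[Corollary 3.4, Proposition 4.3]{xie}. Tilting with $\O\oplus\O(1)$ goes back to Beilinson and, for morphisms with one-dimensional fibers, to Van den Bergh \cite{vdb}. Addington \cite{add4} glued local hyperbolic reductions into the nodes of a double solid in the analytic topology, and gluing also underlies \cite{co}. What we contribute is the short proof of Proposition \ref{key} and the direct gluing of algebras in Proposition \ref{glue}. No result of \cite{xie} or \cite{co} is used. Since our base may be singular, Appendix \ref{app} also proves Kuznetsov's theorem in the generality we need.

\medskip
\noindent{\bf Convention.}
Schemes are noetherian over a field $\kk$ of characteristic not $2$. The base $S$ is integral, except in Section \ref{prelim} and the appendix, where it is arbitrary. For a coherent $\O_X$-algebra $\A$, we write $\D(X,\A)$ and $\Dm(X,\A)$ for the bounded and bounded above derived categories of left $\A$-modules with coherent cohomology. As for $\A=\O_X$, the former is the bounded derived category of coherent modules. To state Theorem \ref{main3} with right modules, replace $\A^+$ by its opposite. Pull-backs of bundles from the base are often omitted from the notation.

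\section{Quadric bundles and their Clifford algebras}\label{prelim}
This section fixes notation and recalls the standard constructions.

\subsection{Quadric surface bundles and hyperbolic reduction}
Let $\E$ be a vector bundle of rank $4$ on $S$ and $\L$ a line bundle. Let $q\colon\E\to\L$ be a quadratic form that is non-zero on every fiber, with polar form $b_q(v,v')=q(v+v')-q(v)-q(v')$. Its zero locus is a Cartier divisor $i\colon\Q\hookrightarrow\P_S(\E)$ in the bundle of lines $\pi\colon\P_S(\E)\to S$, and $p=\pi\circ i$ is flat.

\begin{defn}
A \emph{smooth section} of $p$ is given by a line subbundle $\N\subset\E$ such that $q|_{\N}=0$ and $b_q(\N,-)$ vanishes nowhere. The form $q$ then induces a form $\bar q$ on the rank $2$ bundle $\bar{\E}=\N^\perp/\N$. The \emph{hyperbolic reduction} is $\bar{\Q}=\{\bar q=0\}\subset\P_S(\bar{\E})$.
\end{defn}

Locally we can trivialize $\L$, choose a generator $e$ of $\N$, and choose $e'$ with $b_q(e,e')=1$. Replacing $e'$ by $e'-q(e')e$ makes it isotropic. We identify $\bar{\E}$ with the orthogonal complement of $e,e'$ and trivialize it. Then
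\begin{equation}\label{normal}
    \E=\langle e,e'\rangle\perp\bar{\E},\qquad q=xy+\bar q,\qquad \bar q=az^2+bzw+cw^2 .
\end{equation}
In these coordinates $S_1=\{b^2-4ac=0\}$ and $S_2=\{a=b=c=0\}$.

\subsection{Clifford algebras and spinor sheaves}
The Clifford algebra $\B=\bigoplus_{n\in\ZZ}\B_n$ of \cite{bk} is generated by $\E$ in degree $1$ over the central subalgebra $\bigoplus_{m\in\ZZ}\L^m$, with $\L$ in degree $2$. The relations are $v^2=q(v)$. When $\L$ is trivialized, we identify $\B$ with the usual Clifford algebra and read degrees modulo $2$. The ordered monomials in any basis of $\E$ then form a basis of $\B$.

Locally there is a vector $u\in\E$ with $q(u)$ invertible, and $u$ is a unit of $\B$ of degree $1$. Hence $\B_n$ is locally free of rank one over $\B_0$ on either side, and $\B_n\otimes_{\B_0}\M_m=\M_{n+m}$ for every graded left $\B$-module $\M$.

An isotropic subbundle $\cW\subset\E$ of rank $r$ defines the graded left ideal $\I^{\cW}=\B\cdot\det\cW$. Take a local basis of $\E$ that ends with a basis of $\cW$. The monomial basis shows that right multiplication by $\det\cW$ gives isomorphisms of vector bundles and left $\B_0$-modules
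\begin{equation}\label{ideal}
    (\B/\B\cW)_{n-r}\otimes\det\cW\cong\I^{\cW}_n .
\end{equation}

\begin{defn}[\cite{addspinor,xie}]
The \emph{spinor sheaf} $\cS_n^{\cW}$ on $\Q$ is defined by the exact sequence
\begin{equation}\label{spinor}
    0\to\O(-1)\otimes\pi^*\I^{\cW}_{n-1}\xrightarrow{\ \phi\ }\pi^*\I^{\cW}_n\to i_*\cS^{\cW}_n\to0,
\end{equation}
where $\phi$ is left multiplication by the tautological vector.
\end{defn}

Here $\phi$ is injective and its cokernel lives on $\Q$, because $\phi^2=q$ is a non-zero-divisor.

For $\cW=0$ we have $\I^{\cW}=\B$. We write $\cK_n$ for the resulting spinor sheaf, which is a right $p^*\B_0$-module. On $\Q$ the tautological vector is isotropic. Taking it as the first vector of a basis, we see that the kernel and image of $\phi|_{\Q}$ agree and are subbundles. So $\cK_n$ is a vector bundle of rank $4$, and there are exact sequences
\begin{equation}\label{periodic}
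    0\to\cK_{n-1}(-1)\to p^*\B_n\to\cK_n\to0 .
\end{equation}

For $\G\in\D(S,\B_0)$ put $\Phi_n(\G)=\cK_n\lot_{p^*\B_0}p^*\G$. By \eqref{spinor} and the flatness of $p$ and $\pi$,
\begin{equation}\label{cone}
    i_*\Phi_n(\G)\cong\Cone\bigl(\O(-1)\otimes\pi^*(\B_{n-1}\otimes_{\B_0}\G)\to\pi^*(\B_n\otimes_{\B_0}\G)\bigr).
\end{equation}
In particular $\Phi_n(\G)$ is bounded, and
\begin{equation}\label{phiideal}
    \Phi_n(\I^{\cW}_m)\cong\cS^{\cW}_{n+m}.
\end{equation}

\begin{theorem}[{Kuznetsov \cite[Theorem 4.2]{kuzqfib}}]\label{kuz}
There is a semiorthogonal decomposition \eqref{sod}, and for each $n$ the functor $\Phi_n$ is an equivalence of $\D(S,\B_0)$ with $\A_{\Q}$.
\end{theorem}

A proof over any noetherian base is given in Appendix \ref{app}.

\section{Lines through a smooth section}\label{lines}
In this section $p$ has a smooth section $\N$ and $S_2\neq S$. Since $S$ is integral, $\bar q$ is a non-zero-divisor on $\P_S(\bar{\E})$.

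After any base change, an isotropic rank $2$ subbundle containing $\N$ lies in $\N^\perp$, so it is the preimage of an isotropic line subbundle of $\bar{\E}$. Thus the scheme $Z$ of lines meeting the section equals $\bar{\Q}$. We use the following notation.
\begin{itemize}
    \item $\beta\colon Z\to S$ is the projection. It is proper, and its fibers have dimension at most $1$.
    \item $\R_Z\subset\beta^*\N^\perp$ is the preimage of $\O_Z(-1)\subset\beta^*\bar{\E}$.
    \item $\cV=(\beta^*\B/\beta^*\B\cdot\R_Z)_1$, a left $\beta^*\B_0$-module.
\end{itemize}
By the monomial basis, $\cV$ is the quotient $\beta^*\E/\R_Z$ as a vector bundle. In the local form \eqref{normal} we have $\R_Z=\O_Z\,e\oplus\O_Z(-1)$, and therefore
\begin{equation}\label{split}
    \cV\cong\O_Z\,e'\oplus\bigl(\beta^*\bar{\E}/\O_Z(-1)\bigr)\cong\O_Z\oplus\O_Z(1).
\end{equation}

\begin{prop}\label{key}
(1) The action of $\B_0$ on $\cV$ gives an isomorphism $\B_0\cong R\beta_*\sEnd(\cV)$.

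(2) If $\F$ is a coherent $\sEnd(\cV)$-module with $R\beta_*\F=0$, then $\F=0$.
\end{prop}
\begin{proof}
Both claims are local, so assume that $S$ is affine and that \eqref{normal} holds. We identify sheaves on $S$ with their modules of sections.

(1) Consider the left $\B$-module $\cP=\B/\B e$. Right multiplication by $e$ defines a map $\cP_1\to\B_0$ with cokernel $\cP_0$. Right multiplication by $e'$ is a left inverse, because $ee'=1-e'e$. Hence
\begin{equation}\label{sum}
    \B_0\cong\cP_0\oplus\cP_1\qquad\text{as left $\B_0$-modules.}
\end{equation}

Vectors of $\bar{\E}$ anticommute with $e$, so they act on $\cP$ from the right. Let $v$ be the tautological vector on $\P^1_S=\P_S(\bar{\E})$. Since $v^2=\bar q$, right multiplication by $v$ is injective and its cokernel is killed by $\bar q$. Since $\R_Z$ is spanned by $e$ and $v$, the cokernel in degree $1$ is $\cV$. We obtain an exact sequence of left $\B_0$-modules
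\begin{equation}\label{res}
    0\to\cP_0\otimes\O_{\P^1_S}(-1)\xrightarrow{\ \cdot v\ }\cP_1\otimes\O_{\P^1_S}\to\cV\to0 .
\end{equation}
Taking cohomology of \eqref{res} and of its twist by $\O(-1)$ gives
\[
    R\Gamma(\cV)\cong\cP_1,\qquad R\Gamma(\cV(-1))\cong\cP_0\otimes H^1(\P^1_S,\O(-2))\cong\cP_0 .
\]

Let $\B_0$ act on $\sEnd(\cV)$ by composition on the left. Splitting the source by \eqref{split}, we have $\sEnd(\cV)\cong\cV\oplus\cV(-1)$ as left $\B_0$-modules. So $\sEnd(\cV)$ has no higher cohomology, and by \eqref{sum} the left $\B_0$-module $\End(\cV)$ is free on one generator $g$.

Let $\rho\colon\B_0\to\End(\cV)$ be the action. We have just shown that $\xi\mapsto\rho(\xi)g$ is a bijection $\B_0\to\End(\cV)$. In particular $\rho(\xi)g=1$ for some $\xi$. Taking determinants shows that $g$ is an automorphism of $\cV$. Hence $\rho$ is a bijection too.

(2) By Morita equivalence, $\F\cong\cV\otimes\G$ for a coherent sheaf $\G$ on $Z$. By \eqref{split}, the hypothesis says that $R\Gamma(\G)=R\Gamma(\G(1))=0$. Lemma \ref{koszul} gives $\G=0$.
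\end{proof}

For any quadric surface bundle, let $\cC_0$ be the center of $\B_0$. The \emph{discriminant cover} is $\wt{S}=\Spec_S\cC_0$. Its formation commutes with flat base change, and we may regard $\B_0$ as a sheaf of algebras on it.

\begin{cor}\label{center}
We have $\cC_0=\beta_*\O_Z$. In the local form \eqref{normal},
\[
    \cC_0=\O_S[\theta]/(\theta^2+b\theta+ac),
\]
so $\wt{S}\to S$ is a double cover branched along $S_1$. Over $S\setminus S_2$, the map $Z\to\wt{S}$ is an isomorphism and identifies $\B_0$ with $\sEnd(\cV)$.
\end{cor}
\begin{proof}
Work locally. An endomorphism of $\O_Z\oplus\O_Z(1)$ that commutes with both projections is diagonal. If it also commutes with $z,w\colon\O_Z\to\O_Z(1)$, it is scalar. So $\cC_0=\beta_*\O_Z$ by Proposition \ref{key}.

The expressions $az/w$ and $-b-cw/z$ differ by $\bar q/zw$. They therefore define a function $\theta$ on $Z$ that maps to a generator of the last term in
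\[
    0\to\O_S\to\beta_*\O_Z\to H^1(\P^1_S,\O(-2))\to0
\]
(compare \cite{wood}). Thus $1,\theta$ is a basis, and $\bar q=0$ gives $\theta^2+b\theta+ac=0$. The last claim holds because $\beta$ is finite over $S\setminus S_2$.
\end{proof}

\section{Bundles with a smooth section}
We first isolate the criterion that will be used in both cases. It is a standard tilting argument; compare \cite{vdb} and \cite[Proposition 4.3]{xie}.

\begin{lemma}\label{criterion}
Let $f\colon Y\to S$ be proper with fibers of dimension at most $1$. Let $\A$ be a coherent $\O_Y$-algebra with a homomorphism $f^*\B_0\to\A$. Assume that
\begin{enumerate}
    \item[(a)] $\B_0\to Rf_*\A$ is an isomorphism, and
    \item[(b)] $Rf_*\F\neq0$ for every non-zero coherent $\A$-module $\F$.
\end{enumerate}
Then $Rf_*\colon\D(Y,\A)\to\D(S,\B_0)$ is an equivalence.
\end{lemma}
\begin{proof}
Since $R^jf_*$ vanishes on coherent sheaves for $j\geqslant2$, every $\F\in\Dm(Y,\A)$ gives exact sequences
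\[
    0\to R^1f_*\cH^{j-1}(\F)\to\cH^j(Rf_*\F)\to f_*\cH^j(\F)\to0 .
\]
By (b), $\cH^j(\F)=0$ whenever $Rf_*\F$ has no cohomology in degrees $j$ and $j+1$. So $Rf_*\F=0$ implies $\F=0$, and $Rf_*\F$ is bounded if and only if $\F$ is.

By (a) and Lemma \ref{tilt} with $\cT=\A$, the functor $Rf_*$ has a left adjoint on $\Dm$ whose unit is an isomorphism. The cone of the counit is then killed by $Rf_*$, so it is zero. Hence $Rf_*$ is an equivalence on $\Dm$, and it matches the bounded subcategories.
\end{proof}

\begin{theorem}\label{main1}
Let $p\colon\Q\to S$ be a flat quadric surface bundle over an integral noetherian $\kk$-scheme. Suppose that $p$ has a smooth section, with hyperbolic reduction $\bar{\Q}$, and that $S_2\neq S$. Then $\A_{\Q}\cong\D(\bar{\Q})$, and
\[
    \D(\Q)=\langle\D(\bar{\Q}),\ p^*\D(S),\ p^*\D(S)\otimes\O_{\Q/S}(1)\rangle .
\]
\end{theorem}
\begin{proof}
Recall that $\bar{\Q}=Z$, and consider the functors
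\begin{equation}\label{chain}
    \D(Z)\xrightarrow{\ \cV\otimes-\ }\D(Z,\sEnd(\cV))\xrightarrow{\ R\beta_*\ }\D(S,\B_0)\xrightarrow{\ \Phi_n\ }\A_{\Q}.
\end{equation}
The first is a Morita equivalence. The second is an equivalence by Proposition \ref{key} and Lemma \ref{criterion}. The third is an equivalence by Theorem \ref{kuz}. Twisting \eqref{sod} by $\O_{\Q/S}(-1)$ gives the stated decomposition.
\end{proof}

\begin{theorem}\label{main2}
Keep the hypotheses of Theorem \ref{main1}, and let $Z\cong\bar{\Q}$ be the scheme of lines meeting the section. For each $n\in\ZZ$, the Fourier--Mukai functor $\Psi_n\colon\D(Z)\to\D(\Q)$ with kernel $\cS_n^{\R_Z}$ on $\Q\times_SZ$ is fully faithful, and
\[
    \D(\Q)=\langle\Psi_n(\D(Z)),\ p^*\D(S)\otimes\O_{\Q/S}(1),\ p^*\D(S)\otimes\O_{\Q/S}(2)\rangle .
\]
\end{theorem}
\begin{proof}
By \eqref{ideal}, the module $\I=\I_1^{\R_Z}$ is the twist of $\cV$ by a line bundle. So \eqref{chain} shows that $\F\mapsto\Phi_{n-1}(R\beta_*(\I\otimes\F))$ is an equivalence onto $\A_{\Q}$. We identify it with $\Psi_n$.

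Let $\beta_{\Q}$ and $p_Z$ be the projections of $\Q\times_SZ$ to $\Q$ and $Z$. Base change along the flat map $p$ and the projection formula give
\[
    \Phi_{n-1}(R\beta_*(\I\otimes\F))\cong
    R\beta_{\Q*}\Bigl(\bigl(\beta_{\Q}^*\cK_{n-1}\lot_{p_Z^*\beta^*\B_0}p_Z^*\I\bigr)\lot p_Z^*\F\Bigr).
\]
(As usual, the projection formula is checked on a local free resolution of $\cK_{n-1}$ over $p^*\B_0$.) The vector bundle $\beta_{\Q}^*\cK_{n-1}$ is the bundle $\cK_{n-1}$ of the quadric surface bundle $p_Z$. By \eqref{phiideal} for $p_Z$, the inner tensor product is $\cS_n^{\R_Z}$.
\end{proof}

\section{Bundles over smooth surfaces}
In this section $\kk$ is algebraically closed, $S$ is a smooth surface and $\Q$ is smooth. We begin with the local geometry, which is classical; compare \cite[Proposition 1.2]{beauville}.

\begin{lemma}\label{local}
(1) \'Etale locally on $S$, the map $p$ has a smooth section.

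(2) The locus $S_1$ is a nodal curve or empty, and $S_2$ is the finite set of its nodes.
\end{lemma}
\begin{proof}
Let $s\in S$ be a closed point with local parameters $t_1,t_2$. Trivialize $\E$ and $\L$ and write $q\equiv q_0+t_1q_1+t_2q_2$ modulo $\mathfrak m_s^2$. By the Jacobian criterion, $q_1$ and $q_2$ have no common zero on the projectivized radical of $q_0$. Two conics in a plane always meet, so $q_0$ has corank at most $2$. Every fiber therefore has a smooth point, which proves (1).

For (2) we may assume \eqref{normal}. Put $\Delta=b^2-4ac$. If $q_0$ has corank $1$, arrange that $a(s)\neq0$ and $b(s)=c(s)=0$. The Jacobian condition says that $dc\neq0$ at $s$, so $d\Delta=-4a\,dc\neq0$ there.

If $q_0$ has corank $2$, then $q_1,q_2$ span a basepoint-free pencil of quadrics on the line $x=y=0$. This pencil has exactly two singular members, since a degree $2$ map $\P^1\to\P^1$ has two branch points. The discriminant of the pencil is the leading term of $\Delta$ at $s$, so $S_1$ has a node.
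\end{proof}

By Lemma \ref{local} and Corollary \ref{center}, the double cover $\wt{S}$ has one ordinary double point over each point of $S_2$ and is smooth elsewhere. Blowing up these points gives the minimal resolution $S^+$. Let $f\colon S^+\to S$ be the projection.

\begin{lemma}\label{resolution}
Let $U\to S$ be \'etale with $U$ connected, and let $Z$ be the hyperbolic reduction along a smooth section over $U$. Then $Z\cong S^+\times_SU$ over $\wt{S}\times_SU$.
\end{lemma}
\begin{proof}
In the local form \eqref{normal}, $Z$ is the locus $x=y=0$ in $\Q$, and $dq=d\bar q$ along it. So $Z$ is a smooth surface. By Corollary \ref{center}, the proper map $Z\to\wt{S}\times_SU$ is an isomorphism away from the double points, and over each double point lies a single $\P^1$. This resolution factors through the minimal resolution $S^+\times_SU$, which also has one curve over each double point. The resulting proper birational morphism of smooth surfaces contracts no curve, so it is an isomorphism.
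\end{proof}

Put $S^\circ=S\setminus S_2$. Over $S^\circ$ we have $S^+=\wt{S}$, so $\B_0$ defines a sheaf of algebras $\A^\circ$ on $f^{-1}(S^\circ)$. It is Azumaya of rank $4$ by Lemma \ref{local} (1) and Corollary \ref{center}.

\begin{prop}\label{glue}
The algebra $\A^\circ$ extends to an Azumaya algebra $\A^+$ on $S^+$, with a homomorphism $f^*\B_0\to\A^+$ that satisfies conditions (a) and (b) of Lemma \ref{criterion}.
\end{prop}
\begin{proof}
For each $s\in S_2$ choose a connected \'etale neighborhood $U_s$ over which $p$ has a smooth section. Shrink $U_s$ until only one of its points lies over $S_2$, and put $U=\bigsqcup_{s\in S_2}U_s$. By Lemma \ref{resolution}, the algebra $\sEnd(\cV)$ of Section \ref{lines} lives on $S^+\times_SU$. By Corollary \ref{center}, over $S^\circ$ it is identified with the pull-back of $\A^\circ$, compatibly with the maps from $\B_0$.

We descend along the \'etale cover $S^\circ\sqcup U\to S$. Over $S^\circ$, take the descent datum that comes from $\A^\circ$. It remains to extend it over $U\times_SU$. Each point of $S_2$ has exactly one preimage in $U$, with residue field $\kk$. Hence $U\times_SU$ is the union of two open subsets, the diagonal and the preimage of $S^\circ$. On their intersection the datum is the identity, so we extend it by the identity on the diagonal. The cocycle condition and the compatibility with $\B_0$ hold over $S^\circ$, hence everywhere by density. \'Etale descent now gives the Azumaya algebra $\A^+$ and the map $f^*\B_0\to\A^+$.

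Conditions (a) and (b) hold over $S^\circ$, where $f$ is finite and $f_*\A^\circ=\B_0$. They hold over $U$ by Proposition \ref{key}. By faithfully flat base change they hold over $S$.
\end{proof}

For the Brauer class we need a classical fact about forms over a field. We include a proof.

\begin{lemma}\label{field}
Let $q$ be a non-degenerate form on a $4$-dimensional space $E$ over a field $K\supset\kk$. Let $B=B_0\oplus B_1$ be its Clifford algebra and $C$ the center of $B_0$. Then $q$ is isotropic if and only if $B_0\cong M_2(C)$ as $C$-algebras.
\end{lemma}
\begin{proof}
If $q$ is isotropic, apply Corollary \ref{center} over $\Spec K$.

Conversely, suppose that $B_0=M_2(C)$, and let $\epsilon=\operatorname{diag}(1,0)$. Let $\tau$ be the anti-involution of $B$ that fixes $E$. In an orthogonal basis $e_1,\dots,e_4$ we have $C=K\oplus Ke_1e_2e_3e_4$ and $B_1=CE$. Moreover, $\tau$ acts by $-1$ exactly on the monomials of degrees $2$ and $3$. So its fixed spaces in $B_0$ and $B_1$ are $C$ and $E$.

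The element $\tau(\epsilon)\epsilon$ is fixed by $\tau$, so it is a scalar matrix. It is killed by $1-\epsilon$, so it is zero. For $v\in E$, the odd element $\epsilon v\tau(\epsilon)$ is then fixed by $\tau$ and has square zero. It is therefore a vector of $E$ on which $q$ vanishes. If all these vectors were zero, then $\epsilon B_1\tau(\epsilon)=0$. Since $B_0\epsilon B_0=B_0$, this would give $B_1\tau(\epsilon)=0$, which is impossible because $B_1$ contains a unit.
\end{proof}

\begin{theorem}\label{main3}
Let $\kk$ be algebraically closed of characteristic not $2$. Let $p\colon\Q\to S$ be a flat quadric surface bundle with $S$ a smooth surface and $\Q$ smooth, and let $S^+$ be the minimal resolution of its discriminant double cover. There is an Azumaya algebra $\A^+$ on $S^+$ such that $\A_{\Q}\cong\D(S^+,\A^+)$ and
\[
    \D(\Q)=\langle\D(S^+,\A^+),\ p^*\D(S),\ p^*\D(S)\otimes\O_{\Q/S}(1)\rangle .
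\]
The class $[\A^+]\in\Br(S^+)$ vanishes if and only if $p$ has a rational section.
\end{theorem}
\begin{proof}
Proposition \ref{glue} and Lemma \ref{criterion} give $\D(S^+,\A^+)\cong\D(S,\B_0)$. Now apply Theorem \ref{kuz} and twist \eqref{sod} by $\O_{\Q/S}(-1)$.

On a regular scheme, a Brauer class vanishes if and only if it vanishes at the generic points \cite[Corollary IV.2.6]{milne}. Over the generic point of $S$, the form $q$ is non-degenerate by Lemma \ref{local}, and $\A^+$ is its even Clifford algebra viewed over its center. The last claim thus follows from Lemma \ref{field}.
\end{proof}

\section{Examples}
\begin{ex}
Let $q=xy+t_1z^2+t_2w^2$ over $\mathbb A^2$. Then $\wt{S}$ is the $A_1$ singularity and $Z=S^+$ is the total space of $\O_{\P^1}(-2)$. The equivalence $\D(Z)\cong\D(S,\B_0)$ is the McKay correspondence of \cite{kv}. For the universal form \eqref{normal} over $\Spec\kk[a,b,c]$, the scheme $Z$ is a small resolution of the threefold node. Here Proposition \ref{key} recovers the link between the conifold algebra and the generic binary Clifford algebra found in \cite{ls}.
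\end{ex}

\begin{ex}
Let $X$ be a smooth cubic fourfold containing a plane, over an algebraically closed field. The blow-up of the plane is a flat quadric surface bundle over $\P^2$ with smooth total space and sextic discriminant. By Theorem \ref{main3}, its residual category is the derived category of a twisted K3 surface, even when the sextic has nodes. In characteristic $0$ this is due to Moschetti \cite{moschetti}; for arbitrary characteristic see \cite{co}.
\end{ex}

\appendix
\section{Modules over sheaves of algebras}\label{app}
We record two standard lemmas and deduce Theorem \ref{kuz} from them.

\begin{lemma}\label{tilt}
Let $f\colon X\to S$ be proper, and let $\A$ and $\cC$ be coherent algebras on $X$ and $S$. Let $\cT$ be an $(\A,f^*\cC)$-bimodule that is locally free of finite rank over $\A$. Suppose that the right action gives an isomorphism $\cC\to Rf_*\sHom_{\A}(\cT,\cT)$. Then
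\[
    \cT\lot_{f^{-1}\cC}f^{-1}(-)\colon\Dm(S,\cC)\to\Dm(X,\A)
\]
is left adjoint to $Rf_*\sHom_{\A}(\cT,-)$, and the unit of the adjunction is an isomorphism.
\end{lemma}
\begin{proof}
Both functors preserve bounded above complexes with coherent cohomology, and the adjunction is the usual one between tensor and Hom. The claim about the unit is local on $S$, so we may represent an object by a bounded above complex of finite free $\cC$-modules. Both functors raise the top cohomological degree by a bounded amount. To check the unit in a given degree, we may therefore discard all but finitely many terms of the complex. This reduces the claim to the object $\cC$, where it is the hypothesis.
\end{proof}

\begin{lemma}\label{koszul}
Let $X$ be projective over an affine scheme, and let $\O(1)$ be an ample line bundle generated by $d+1$ sections. If $\G\in\D(X)$ and $R\Gamma(\G(m))=0$ for $d+1$ consecutive integers $m$, then $\G=0$.
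\end{lemma}
\begin{proof}
The Koszul complex of the sections is exact, so the vanishing propagates to all $m$. For $m\gg0$, Serre vanishing gives $\Gamma(\cH^j(\G)(m))=H^j(X,\G(m))=0$. Since $\cH^j(\G)(m)$ is globally generated for $m\gg0$, it is zero.
\end{proof}

The proof below shows that $\cK_0$ is a relative tilting bundle for $\A_{\Q}$. This is the viewpoint of \cite{kuzspin} for conic bundles. The use of periodicity to compute $\Ext$ groups appears in \cite[\S4]{add4}.

\begin{proof}[Proof of Theorem \ref{kuz}]
The functor $\Phi_n$ is the composite of $\Phi_0$ with the autoequivalence $\B_n\otimes_{\B_0}-$. So we may take $n=0$, and we write $\cK=\cK_0$. On the fibers $\P^3$ of $\pi$, the bundles $\O(-1),\O(-2),\O(-3)$ have no cohomology. Using the equation of $\Q$ and \eqref{cone}, we get
\begin{equation}\label{vanish}
    Rp_*\O_{\Q}=\O_S,\qquad Rp_*\O_{\Q}(-1)=0,\qquad Rp_*\bigl(\Phi_0(\G)(-m)\bigr)=0\quad(m=1,2).
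\end{equation}
These give the semiorthogonality of the three components, and the full faithfulness of the last two.

When working locally, we take $S$ affine, $\E$ and $\L$ trivial, and $u\in\E$ with $q(u)$ invertible. Right multiplication by $u$ identifies all the bundles $\cK_n$ with $\cK$, and \eqref{periodic} becomes
\begin{equation}\label{locper}
    0\to\cK(m-1)\to\O_{\Q}(m)^{\oplus8}\to\cK(m)\to0 .
\end{equation}

\emph{Full faithfulness of $\Phi_0$.}
By Lemma \ref{tilt}, it suffices to show that $\B_0\to Rp_*\sEnd(\cK)$ is an isomorphism, and this is local. By \eqref{vanish} for $\G=\B_0$ and \eqref{locper} for $m=1,2$,
\[
    \Ext^j(\cK,\cK)\cong\Ext^{j+1}(\cK(1),\cK)\cong\Ext^{j+2}(\cK(2),\cK).
\]
The last group vanishes for $j>0$, because $\cK$ is locally free and $p$ has $2$-dimensional fibers.

An endomorphism of $\cK$ lifts to the resolution \eqref{spinor}. It thus gives $\O_S$-linear endomorphisms $g_0$ of $\B_0$ and $g_1$ of $\B_1$ with $g_0\phi=\phi g_1$. Multiplying by $\phi$ on both sides and cancelling $q$ gives $\phi g_0=g_1\phi$. So $g_0\oplus g_1$ commutes with left multiplication by $\E$, and is therefore right multiplication by $g_0(1)\in\B_0$. Hence $\B_0\to\End(\cK)$ is surjective. It is injective because $\Gamma(\cK)=\B_0$.

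\emph{Generation.}
The three embeddings have right adjoints that preserve boundedness, namely $Rp_*(\cK^\vee\otimes-)$ and $Rp_*(\O_{\Q}(-m)\otimes-)$ for $m=1,2$. So it suffices to show that an object $\F\in\D(\Q)$ killed by all three is zero. This is again local. From \eqref{locper} for $m=1,2$ we obtain
\[
    R\Gamma(\cK^\vee\otimes\F(-m))=0\qquad(m=0,1,2).
\]
The section of $\P_S(\E)$ defined by $u$ misses $\Q$, so three linear forms cutting it out generate $\O_{\Q}(1)$. Lemma \ref{koszul} gives $\cK^\vee\otimes\F=0$, and hence $\F=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{add4} N. Addington, \emph{The derived category of the intersection of four quadrics}, arXiv:0904.1764.
\bibitem{addspinor} N. Addington, \emph{Spinor sheaves on singular quadrics}, Proc. Amer. Math. Soc. 139 (2011).
\bibitem{abb} A. Auel, M. Bernardara and M. Bolognesi, \emph{Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems}, J. Math. Pures Appl. 102 (2014); arXiv:1109.6938.
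\bibitem{beauville} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem{bk} W. Bichsel and M.-A. Knus, \emph{Quadratic forms with values in line bundles}, Contemp. Math. 155 (1994).
\bibitem{co} R. Cheng and N. Olander, \emph{Derived categories of quadric bundles and moduli stacks of spinor sheaves}, arXiv:2602.20263.
\bibitem{kv} M. Kapranov and E. Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. 316 (2000).
\bibitem{kuzqfib} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008); arXiv:math/0510670.
\bibitem{kuzline} A. Kuznetsov, \emph{Scheme of lines on a family of $2$-dimensional quadrics: geometry and derived category}, Math. Z. 276 (2014); arXiv:1011.4146.
\bibitem{kuzspin} A. Kuznetsov, \emph{Spinor modifications of conic bundles and derived categories of $1$-nodal Fano threefolds}, arXiv:2502.02082.
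\bibitem{ls} L. Le Bruyn and S. Symens, \emph{Partial desingularizations arising from non-commutative algebras}, arXiv:math/0507494.
\bibitem{milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem{moschetti} R. Moschetti, \emph{The derived category of a non generic cubic fourfold containing a plane}, Math. Res. Lett. 25 (2018).
\bibitem{vdb} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\bibitem{wood} M. M. Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. 226 (2011).
\bibitem{xie} F. Xie, \emph{Residual categories of quadric surface bundles}, arXiv:2203.01031.
\end{thebibliography}
\end{document}
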